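\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ran}{\mathrm R}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\dimp}{\dim_{\mathrm P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title{Discrete Fractal Dimensions of the Range of the Random Conductance
Model: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ran$ be the range of the random walk on $\Z^d$, $d\ge3$, among i.i.d.\
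conductances with values in $[1,\infty)$. Xiao and Zheng deduced from quenched
Gaussian heat kernel estimates that the discrete Hausdorff and packing
dimensions of $\Ran$ are almost surely equal to $2$. We give a short proof
from first principles, with no moment assumption. It rests on Nash's bound
$p_t\le ct^{-d/2}$ and on the Dirichlet principle, applied to one explicit test
function. The proof also covers Bouchaud's trap model. In addition, we derive
Xiao and Zheng's hitting criterion directly from known Green's function bounds.
\end{abstract}

{\sc Running head}: An Elementary Proof for the Dimensions of the Range\\

{\sc 2020 AMS Classification numbers}: 60K37, 28A80, 31C20.

\section{Introduction}

The discrete Hausdorff dimension $\dimh$ and the discrete packing dimension
$\dimp$ of Barlow and Taylor \cite{BT89,BT92} measure the size at infinity of a
subset of $\Z^d$. Barlow and Taylor computed them for the ranges of strictly
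stable random walks. Georgiou et al.\ \cite{GKKR} later found a formula for
$\dimh$ of the range of any transient walk with i.i.d.\ increments. For walks
among random conductances both dimensions were determined by Xiao and Zheng
\cite{XZ}. The purpose of this paper is to give a simple proof of their theorem.

Let $E_d$ be the set of nearest neighbor bonds of $\Z^d$. An environment
$\om=\{\mu_e,e\in E_d\}$ is a family of conductances in $[1,\infty)$, which we
take to be i.i.d.\ under a probability measure $\PP$. The variable speed random
walk (VSRW) $X=\{X_t,t\ge0\}$ is the Markov chain with generator
\[
 \cL f(x)=\sum_{y\sim x}\mu_{xy}\big(f(y)-f(x)\big),
\]
the sum being over the neighbors of $x$. Its law when $X_0=x$ is $\P_x^\om$,
and its range is $\Ran=\{X_t:t\ge0\}$. The range depends only on the jump
chain, so the constant speed walk has the same range. Barlow and Deuschel
\cite{BD} proved Gaussian heat kernel bounds and a quenched invariance
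principle for $X$. Building on their bounds, Xiao and Zheng
\cite[Theorems 1.1 and 1.2]{XZ} obtained the following results.

\begin{theorem}\label{Th:main}
Let $d\ge3$ and let the conductances be i.i.d.\ with values in $[1,\infty)$.
For $\PP$-almost every $\om$,
\[
 \dimh\Ran=\dimp\Ran=2\qquad \P_0^\om\text{-a.s.}
\]
\end{theorem}

\begin{theorem}\label{Th:hit}
Under the same hypotheses, for $\PP$-almost every $\om$ and every
$A\subseteq\Z^d$,
\[
 \P_0^\om\big(X\text{ visits $A$ at arbitrarily large times}\big)=
 \begin{cases}0&\text{if }\dimh A<d-2,\\ 1&\text{if }\dimh A>d-2.\end{cases}
\]
\end{theorem}

The proof of Theorem \ref{Th:main} in \cite{XZ}, the only one known to us,
starts from the two-sided heat kernel and Green's function bounds of \cite{BD}.
It derives from them two-sided hitting estimates, exponential tails for sojourn
times and a Gaussian maximal inequality. These are combined with a density
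lemma, a second moment argument, a sequence of stopping times and a strong law
for dependent events.

Our proof of Theorem \ref{Th:main} uses no result of \cite{BD} or \cite{XZ}.
The main step is to show that the $r$-neighborhood of the path up to time
$T\ge r^2$ has mean volume at most $cTr^{d-2}$. By stationarity of the
environment, this mean is a hitting probability summed over all starting
points. Such a sum, unlike its individual terms, is controlled by the Dirichlet
principle. The volume bound and Nash's bound give $\dimp\Ran\le2$. Since the
path is connected, the volume bound also shows that $X$ travels a distance
$O(\sqrt T)$ in time $T$. A first moment bound on the energy of the occupation
measure then gives $\dimh\Ran\ge2$. This last argument succeeds at each scale
with probability close to one, so no independence between scales is needed.

The tools are classical. Lemma \ref{Lem:Dir} is a standard capacity estimate,
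closely related to the maximal inequality of Kipnis and Varadhan \cite{KV}, and
the link between capacity and the volume of a sausage is due to Spitzer
\cite{Sp}. Clusters of large conductances are controlled in \cite{BD} by a
first passage percolation metric, and percolation arguments for atypical bonds
appear also in \cite{BP,Ma}; here we simply make the test function constant on
these clusters. Packings are counted by a first moment, as in \cite{BT92,XZ}.
The energy method is Frostman's. We use it in the Cauchy--Schwarz form found in
M\"orters and Peres \cite[Chapter 4]{MP}; see Daw and Seuret \cite{DS} for a
general macroscopic version.

For Theorem \ref{Th:hit} we do quote the Green's function bounds of \cite{BD},
as Xiao and Zheng do. We dispense with their comparison of capacities with
Hausdorff measures, with the Wiener test, and with the appeal to a Harnack
inequality. Both theorems are proved in Section 3.

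Section 4 treats Bouchaud's trap model (BTM). Given $a\in[0,1]$ and i.i.d.\
positive variables $\{\kappa_x,x\in\Z^d\}$, put
$\tilde\mu_{xy}=\kappa_x^a\kappa_y^a$. The BTM jumps from $x$ to a neighbor $y$
at rate $\tilde\mu_{xy}/\kappa_x$. Let $\tilde X$ be the VSRW with conductances
$\tilde\mu_e$. We recover \cite[Theorem 1.4]{XZ}.

\begin{theorem}\label{Th:BTM}
Let $d\ge3$ and $\kappa_x\ge1$ a.s. Then the conclusion of Theorem
\ref{Th:main} holds for the range of the BTM, and that of Theorem \ref{Th:hit}
holds for $\tilde X$.
\end{theorem}

We write $\|x\|=\max_i|x_i|$ and $B(z,r)=\{y\in\Z^d:\|y-z\|\le r\}$. The
cardinality of a set $A$ is $\#A$, and its hitting time is
$H_A=\inf\{t\ge0:X_t\in A\}$. The averaged law of the walk from the origin is
$\bP(\cdot)=\EE\,\P_0^\om(\cdot)$, with expectation $\bE$. The letters $c,c'$
denote positive finite constants that may change from line to line. They depend
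only on $d$, on the law of the environment and on the fixed exponents
$\alpha,\beta$ below.

\section{Preliminaries}

\subsection{Two properties of the model}

For finitely supported $f,h:\Z^d\to\mathbb R$, let
$\langle f,h\rangle=\sum_xf(x)h(x)$ and
\[
 \cE(f,h)=\sum_{\{x,y\}\in E_d}\mu_{xy}\big(f(x)-f(y)\big)\big(h(x)-h(y)\big)
 =-\langle f,\cL h\rangle .
\]
Put $p_t^\om(x,y)=\P_x^\om(X_t=y)$. The first lemma is deterministic. Its proof
is Nash's \cite{Na} (see also \cite{CKS}), and we include it for completeness.

\begin{lemma}\label{Lem:Nash}
If $\mu_e\ge1$ for all $e$, then $p_t^\om(x,y)\le ct^{-d/2}$ for all
$x,y\in\Z^d$ and $t>0$.
\end{lemma}

\begin{proof}
Let $f$ be finitely supported with $\sum_x|f(x)|\le1$, so that $|\hat f|\le1$.
Split Parseval's integral over $[-\pi,\pi]^d$ at frequency $\rho>0$. Since
$\mu_e\ge1$, this gives $\langle f,f\rangle\le c\rho^d+c\rho^{-2}\cE(f,f)$.
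Optimizing in $\rho$ yields $\cE(f,f)\ge c\langle f,f\rangle^{1+2/d}$.

Let $q_t$ be the symmetric transition kernel of $X$ killed on leaving a finite
set $\Lambda\ni x,y$. Put $f_t=q_t(x,\cdot)$ and
$\psi(t)=\langle f_t,f_t\rangle$. Then
$\psi'=-2\cE(f_t,f_t)\le-c\psi^{1+2/d}$, so $\psi(t)\le c't^{-d/2}$. By
Cauchy--Schwarz,
$q_{2t}(x,y)=\langle q_t(x,\cdot),q_t(y,\cdot)\rangle\le c't^{-d/2}$. Now let
$\Lambda\uparrow\Z^d$.
\end{proof}

Fix $K$ such that $\PP(\mu_e>K)\le(4d)^{-2}$, and call a bond $e$ \emph{heavy}
if $\mu_e>K$. The \emph{cluster} $D_x$ consists of $x$ and all sites joined to
$x$ by a path of heavy bonds.

\begin{lemma}\label{Lem:cluster}
$\EE\big[(\#D_0)^3\big]<\infty$.
\end{lemma}

\begin{proof}
If $D_0\not\subseteq B(0,j-1)$, then some self-avoiding path of $j$ heavy bonds
starts at $0$. Looking only at every second bond of each path, we see that this
has probability at most $(2d)^j(4d)^{-j}=2^{-j}$. Hence all moments of $\#D_0$
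are finite.
\end{proof}

In particular, all clusters are a.s.\ finite. The walk changes cluster at rate
at most $2dK$, so it does not explode.

\subsection{Discrete fractal dimensions}

The definitions are those of \cite{BT92}. For $x\in\Z^d$, let
\[
 C(x,\ell)=\Z^d\cap\big(x+[0,\ell)^d\big),\qquad
 V(x,\ell)=\Z^d\cap\big(x+[-\ell/2,\ell/2)^d\big).
\]
Put $V_n=V(0,2^n)$, $S_1=V_1$, and $S_n=V_n\setminus V_{n-1}$ for $n\ge2$. For
$A\subseteq\Z^d$, $\alpha>0$ and $\ep\in(0,1)$, set
\begin{align*}
 \nu_\alpha(A,S_n)&=\min\Big\{\sum_i(\ell_i/2^n)^\alpha:\
   A\cap S_n\subseteq\bigcup_iC(x_i,\ell_i),\ \ell_i\in\{1,2,\dots\}\Big\},\\
 \tau_\alpha(A,S_n,\ep)&=\max\Big\{\sum_i(\ell_i/2^n)^\alpha:\
   x_i\in A\cap S_n,\ V(x_i,\ell_i)\text{ disjoint},\
   1\le\ell_i\le2^{(1-\ep)n}\Big\},
\end{align*}
and $m_\alpha(A)=\sum_{n\ge1}\nu_\alpha(A,S_n)$. Then
\begin{align*}
 \dimh A&=\inf\{\alpha>0:\ m_\alpha(A)<\infty\},\\
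 \dimp A&=\inf\Big\{\alpha>0:\ \sum_{n\ge1}\tau_\alpha(A,S_n,\ep)<\infty
   \text{ for all }\ep\in(0,1)\Big\}.
\end{align*}
The single points of $A\cap S_n$ form both a cover and a packing, so
$\dimh A\le\dimp A$. An optimal cover has all $\ell_i\le2^n$, so $m_\alpha(A)$
is nonincreasing in $\alpha$. In particular, $m_2(A)=\infty$ implies
$\dimh A\ge2$.

\section{Proofs of Theorems \ref{Th:main} and \ref{Th:hit}}

\subsection{Hitting probability estimates}

We begin with a form of the Dirichlet principle. It holds in every environment.

\begin{lemma}\label{Lem:Dir}
Let $T>0$, and let $f$ be finitely supported with $f=1$ on a set $B$. Then
\[
 \sum_{x\in\Z^d}\P_x^\om(H_B\le T)\le3\big(\langle f,f\rangle+T\,\cE(f,f)\big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be a finite set containing the support of $f$, and put
\[
 u(x)=\E_x^\om\big[\exp(-H_B/T);\,H_B<H_{\Lambda^c}\big],\qquad v=u-T\cL u.
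\]
Then $u=1$ on $B$ and $u=0$ off $\Lambda$. Conditioning on the first jump gives
$v=0$ on $\Lambda\setminus B$, and $u\ge0$ gives $v\le0$ off $\Lambda$. The
inner product $Q=\langle\cdot,\cdot\rangle+T\cE$ satisfies
$Q(h,u)=\langle h,v\rangle$. Since $\sum_x\cL u(x)=0$, we get
\[
 \sum_xu(x)=\sum_xv(x)\le\sum_{x\in B}v(x)=Q(u,u)=Q(f,u).
\]
By Cauchy--Schwarz, the last equality implies $Q(u,u)\le Q(f,f)$. As
$\Lambda\uparrow\Z^d$, $u(x)$ increases to $\E_x^\om\exp(-H_B/T)$, which is at
least $\frac13\P_x^\om(H_B\le T)$.
\end{proof}

\begin{lemma}\label{Lem:key}
For all $z\in\Z^d$, $r\ge1$ and $T\ge r^2$,
\[
 \EE\sum_{x\in\Z^d}\P_x^\om\big(H_{B(z,r)}\le T\big)\le c\,T\,r^{d-2}.
\]
\end{lemma}

\begin{proof}
By stationarity we may take $z=0$. Define
\[
 \varphi(w)=\min\big\{1,\,(2-\|w\|/r)^+\big\},\qquad
 f(x)=\max_{w\in D_x}\varphi(w).
\]
Then $\varphi\le f\le1$, so $f=1$ on $B(0,r)$. If $f(x)>0$, there is a
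$w\in B(0,2r)$ with $x\in D_w$ and $f(x)=\varphi(w)$. In particular $f$ is
a.s.\ finitely supported.

Consider a bond $\{x,y\}$ with $f(x)>f(y)$, and choose such a $w$ for $x$.
Since $f$ is constant on clusters, $\mu_{xy}\le K$. Moreover,
\[
 f(x)-f(y)\le\varphi(w)-\varphi(y)\le\|w-y\|/r\le\#D_w/r .
\]
Each $w$ is chosen for at most $2d\,\#D_w$ bonds. Therefore
\[
 \langle f,f\rangle\le\sum_{w\in B(0,2r)}\#D_w,\qquad
 \cE(f,f)\le\frac{2dK}{r^2}\sum_{w\in B(0,2r)}(\#D_w)^3 .
\]
By Lemma \ref{Lem:cluster} these have means at most $cr^d\le cTr^{d-2}$ and
$cr^{d-2}$, respectively. Apply Lemma \ref{Lem:Dir}.
\end{proof}

\begin{cor}\label{Cor:hit}
Let $d\ge3$, $r\ge1$ and $T\ge r^2$. Then
\begin{equation}\label{Eq:early}
 \bE\,\#\big\{z\in\Z^d:H_{B(z,r)}\le T\big\}\le c\,T\,r^{d-2},
\end{equation}
and, for every $z\in\Z^d$,
\begin{equation}\label{Eq:late}
 \bP\big(X_t\in B(z,r)\text{ for some }t\ge T\big)\le c\,T^{1-d/2}\,r^{d-2}.
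\end{equation}
\end{cor}

\begin{proof}
By stationarity, $\bP(H_{B(z,r)}\le T)=\EE\,\P_{-z}^\om(H_{B(0,r)}\le T)$.
Summing over $z$ and using Lemma \ref{Lem:key} gives \eqref{Eq:early}. By the
Markov property and Lemmas \ref{Lem:Nash} and \ref{Lem:key}, the
$\bP$-probability of a visit to $B(z,r)$ during $[T,2T]$ is
\[
 \EE\sum_xp_T^\om(0,x)\,\P_x^\om\big(H_{B(z,r)}\le T\big)
 \le c\,T^{1-d/2}\,r^{d-2}.
\]
Replace $T$ by $2^jT$ and sum over $j\ge0$ to get \eqref{Eq:late}.
\end{proof}

\subsection{A maximal inequality}

\begin{lemma}\label{Lem:max}
For all $r\ge1$, we have $\bE\max_{t\le r^2}\|X_t\|\le cr$.
\end{lemma}

\begin{proof}
Call the maximum $L$. The walk makes nearest neighbor steps, so by time $r^2$
it has visited at least $L$ parallel coordinate hyperplanes. Each of them
contains at least $r^{d-1}$ sites $z$ with $H_{B(z,r)}\le r^2$. Hence
$r^{d-1}\,\bE L\le cr^d$ by \eqref{Eq:early}.
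\end{proof}

\subsection{Proof of Theorem \ref{Th:main}}

By Fubini's theorem and Section 2.2, it suffices to show that $\dimp\Ran\le2$
and $m_2(\Ran)=\infty$, $\bP$-a.s.

\medskip\noindent\emph{The upper bound.}
For $0\le k\le n$, let $N_{n,k}$ be the number of $z\in V_{n+1}$ such that
$\Ran$ meets $B(z,2^k)$. Apply Corollary \ref{Cor:hit} with $r=2^k$ and
$T=4^n$, summing \eqref{Eq:late} over $z\in V_{n+1}$. This gives
\[
 \bE N_{n,k}\le c\,4^n\,2^{k(d-2)}.
\]
Take any packing $\{V(x_i,\ell_i)\}$ allowed in the definition of
$\tau_\alpha(\Ran,S_n,\ep)$. If $2^k\le\ell_i<2^{k+1}$, then all $2^{kd}$ sites
of $V(x_i,2^k)$ are counted in $N_{n,k}$. By disjointness there are at most
$2^{-kd}N_{n,k}$ such indices $i$. So for $\alpha>2$,
\[
 \bE\,\tau_\alpha(\Ran,S_n,\ep)
 \le\sum_{0\le k\le(1-\ep)n}2^{(k+1-n)\alpha}\,2^{-kd}\,\bE N_{n,k}
 \le c\,2^{-(\alpha-2)\ep n}.
\]
This is summable in $n$. Since $\tau_\alpha$ is monotone in $\ep$, it is enough
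to consider rational $\alpha$ and $\ep$, and we conclude that $\dimp\Ran\le2$,
$\bP$-a.s.

\medskip\noindent\emph{The lower bound.}
Consider the energy
\[
 I(T)=\int_0^T\!\!\int_0^T\frac{ds\,dt}{(1+\|X_t-X_s\|)^2}.
\]
By Lemma \ref{Lem:Nash} and $d\ge3$, for all $x$ and all $t\ge1$,
\[
 \E_x^\om(1+\|X_t-x\|)^{-2}
 \le\frac1t+ct^{-d/2}\sum_{\|y\|\le\sqrt t}(1+\|y\|)^{-2}\le\frac{c'}t .
\]
The left side never exceeds $1$, so the Markov property yields
\begin{equation}\label{Eq:energy}
 \bE I(T)\le c\,T\log(1+T).
\end{equation}
Suppose that finitely many cubes $C(x_i,\ell_i)$ cover $\{X_t:t\le T\}$.
Partition $[0,T]$ into Borel sets $J_i$, of Lebesgue measure $|J_i|$, such that
$X_t\in C(x_i,\ell_i)$ for $t\in J_i$. Then $1+\|X_t-X_s\|\le\ell_i$ for
$s,t\in J_i$. By Cauchy--Schwarz,
\begin{equation}\label{Eq:CS}
 T^2=\Big(\sum_i|J_i|\Big)^2
 \le\Big(\sum_i\frac{|J_i|^2}{\ell_i^2}\Big)\Big(\sum_i\ell_i^2\Big)
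 \le I(T)\sum_i\ell_i^2 .
\end{equation}
Together, optimal covers of $\Ran\cap S_1,\dots,\Ran\cap S_n$ form a cover of
$\Ran\cap V_n$ with $\sum_i\ell_i^2=4^nW_n$, where
\[
 W_n=\sum_{k=1}^n4^{k-n}\,\nu_2(\Ran,S_k).
\]
Note that $\sum_{n\ge1}W_n=\frac43m_2(\Ran)$.

Fix $\delta\in(0,1)$ and $n_0$ with $\delta2^{n_0}\ge1$. For $n\ge n_0$, put
$T_n=\delta^24^n$ and
\[
 G_n=\Big\{\max_{t\le T_n}\|X_t\|<2^{n-1}\ \text{ and }\
 I(T_n)\le nT_n/\delta\Big\}.
\]
Lemma \ref{Lem:max}, \eqref{Eq:energy} and Markov's inequality give
$\bP(G_n^c)\le c_1\delta$, with $c_1$ independent of $n$ and $\delta$. On $G_n$
we have $\{X_t:t\le T_n\}\subseteq\Ran\cap V_n$, so \eqref{Eq:CS} gives
$W_n\ge\delta^3/n$. Now let $M<\infty$ and $F=\{m_2(\Ran)\le M\}$. Then
\[
 \frac43M\ge\sum_{n\ge n_0}\bE\big[W_n;\,F\cap G_n\big]
 \ge\sum_{n\ge n_0}\frac{\delta^3}n\,\big(\bP(F)-c_1\delta\big)^+ .
\]
The harmonic series diverges, so $\bP(F)\le c_1\delta$. Since $\delta$ and $M$
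are arbitrary, $m_2(\Ran)=\infty$, $\bP$-a.s. This proves Theorem
\ref{Th:main}. \qed

\begin{remark}\label{Rem:general}
Independence was used only in Lemma \ref{Lem:cluster}, and there only for bonds
no two of which share an endpoint. The rest of the proof works for every
stationary environment in which $\mu_e\ge1$ and $\EE[(\#D_0)^3]<\infty$ for
some $K$.
\end{remark}

\subsection{Proof of Theorem \ref{Th:hit}}

Let $g(x,y)=\int_0^\infty p_t^\om(x,y)\,dt$. By Lemma \ref{Lem:Nash},
$g\le c$, so $X$ is transient. As $X$ does not explode, the event in the
theorem agrees a.s.\ with $\Gamma=\{\#(\Ran\cap A)=\infty\}$.

We use the following result of Barlow and Deuschel \cite[Theorem 1.3(a)]{BD}.
There are random variables $U_x\ge1$ with
$\PP(U_x\ge n)\le c\exp(-c'n^{1/3})$ such that
\begin{equation}\label{Eq:Green}
 c\,\|x-y\|^{2-d}\le g(x,y)\le c'\,\|x-y\|^{2-d}
 \qquad\text{if }\|x-y\|\ge\min(U_x,U_y).
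\end{equation}
By the Borel--Cantelli lemma, for $\PP$-almost every $\om$ we have
$\max_{y\in V_{n+1}}U_y\le n^4$ for all large $n$. Fix such an $\om$.

For a nonzero measure $\sigma$ on a finite set $F$, put
$g\sigma(x)=\sum_yg(x,y)\sigma(y)$. The strong Markov property gives
$g\sigma(x)=\E_x^\om[g\sigma(X_{H_F});H_F<\infty]$. Hence
\begin{equation}\label{Eq:ratio}
 \frac{g\sigma(x)}{\max_Fg\sigma}\le\P_x^\om(H_F<\infty)
 \le\frac{g\sigma(x)}{\min_Fg\sigma}.
\end{equation}
We shall also use that $2^{n-2}\le\|z\|\le2^{n-1}$ for $z\in S_n$ and $n\ge2$.

\medskip\noindent\emph{The case $\dimh A<d-2$.}
Choose $0<\alpha<d-2$ with $m_\alpha(A)<\infty$. Let $n$ be large; in
particular $\nu_\alpha(A,S_n)\le8^{2-d}$. Take a cube of side $\ell$ from an
optimal cover of $A\cap S_n$, and a point $z\in S_n$ in this cube. Define $r$
by $(r/2^n)^{d-2}=(\ell/2^n)^\alpha$. Then
\[
 \max\big\{\ell,\,2^{n(1-\alpha/(d-2))}\big\}\le r\le2^{n-3}.
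\]
So $F=B(z,r)$ contains the cube and lies in $V_{n+1}$, and $r$ is much larger
than $n^4$. Let $\sigma$ be the counting measure on $F$. By \eqref{Eq:Green},
$g\sigma(0)\le cr^d2^{-n(d-2)}$ and $\min_Fg\sigma\ge c'r^2$. By
\eqref{Eq:ratio}, the cube is hit with probability at most
$c(r/2^n)^{d-2}=c(\ell/2^n)^\alpha$. Summing over the cover gives
\[
 \P_0^\om(H_{A\cap S_n}<\infty)\le c\,\nu_\alpha(A,S_n),
\]
and $\P_0^\om(\Gamma)=0$ by the Borel--Cantelli lemma.

\medskip\noindent\emph{The case $\dimh A>d-2$.}
Choose $\beta>d-2$ with $m_\beta(A)=\infty$. There are measures $\sigma_n$ on
$A\cap S_n$ such that
\begin{equation}\label{Eq:Frostman}
 \sigma_n(S_n)\ge\nu_\beta(A,S_n),\qquad
 \sigma_n\big(B(y,r)\big)\le c\,(r/2^n)^\beta\quad(y\in\Z^d,\ r\ge1).
\end{equation}
This is Frostman's lemma (cf.\ \cite[Theorem 4.2]{BT92}). To prove it, maximize
the total mass subject to $\sigma_n(C(x,2^j))\le2^{(j-n)\beta}$ for all
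$0\le j\le n$ and $x\in2^j\Z^d$. These constraints imply the second inequality.
By maximality, every point of $A\cap S_n$ lies in a cube whose constraint is an
equality. The maximal such cubes are disjoint and cover $A\cap S_n$, which
gives the first inequality.

We add these measures with weights suggested by the Martin kernel, as in
Benjamini, Pemantle and Peres \cite{BPP}. Fix $x$, let $M$ be large depending
on $x$ and $\om$, and choose $N$ with $b:=\sum_{n=M}^N\sigma_n(S_n)\ge1$. Put
\[
 \sigma=\sum_{n=M}^N2^{n(d-2)}\sigma_n,\qquad F=A\cap(S_M\cup\dots\cup S_N).
\]
By \eqref{Eq:Green}, $g\sigma(x)\ge cb$. Next let $y\in F\cap S_k$. If
$|n-k|\ge2$, then $S_n$ is at distance at least $2^{\max(n,k)-3}\ge U_y$ from
$y$. So these $n$ together contribute at most $cb$ to $g\sigma(y)$. If
$|n-k|\le1$, then $g\le c$, \eqref{Eq:Green}, \eqref{Eq:Frostman} and
$\beta>d-2$ give
\[
 g\sigma_n(y)\le c\,\sigma_n\big(B(y,k^4)\big)
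 +c\sum_{j=0}^{n+1}2^{-j(d-2)}\sigma_n\big(B(y,2^j)\big)\le c'\,2^{-n(d-2)}.
\]
Thus $\max_Fg\sigma\le c(b+1)\le2cb$. By \eqref{Eq:ratio},
$\P_x^\om(H_{A\setminus V_{M-1}}<\infty)\ge c_2$, where $c_2>0$ depends on
neither $x$ nor $M$. Letting $M\to\infty$, we get $\P_x^\om(\Gamma)\ge c_2$ for
every $x$. Finally,
\[
 \P_0^\om(\Gamma\mid X_s,\,s\le t)=\P_{X_t}^\om(\Gamma)\ge c_2,
\]
and the left side converges a.s.\ to the indicator of $\Gamma$ as $t\to\infty$
through the integers. Hence $\P_0^\om(\Gamma)=1$. \qed

\section{Proof of Theorem \ref{Th:BTM}}

The BTM and $\tilde X$ have the same jump chain, and hence the same range. The
conductances $\tilde\mu_e$ are stationary, identically distributed and at least
$1$. Those of bonds with pairwise disjoint endpoints are independent. By Remark
\ref{Rem:general}, the proof of Theorem \ref{Th:main} applies without change.

The proof of Theorem \ref{Th:hit} used only Lemma \ref{Lem:Nash},
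non-explosion, and \eqref{Eq:Green} with its tail bound on $U_x$. For
$\tilde X$, the last of these follows from \cite[Lemma 9.1]{BC} and
\cite[Theorem 6.1]{BD}, as observed in \cite[Section 4]{XZ}. \qed

\end{document}
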